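# Jackson's formula and the Bernardi–Morales symmetry for every permutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackson's formula counts the colored factorizations of a long cycle into $k$ factors. Bernardi and Morales proved that the count with prescribed color-class sizes depends only on the numbers of colors. We extend both results to every permutation $\sigma$. The number of transitive colored factorizations of $\sigma$ equals Jackson's number times the probability that a random array satisfies a Hall-type condition. This gives a subtraction-free formula for every cycle type and every $k$, with no restriction on the genus. A more general identity also prescribes the cycle type of one factor. The symmetry persists for color classes larger than $d$, where $d$ is the number of points outside a longest cycle of $\sigma$, and this threshold is sharp.

## 1. Introduction

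Write $[n]=\{1,\dots,n\}$ and $(x)_p=x(x-1)\cdots(x-p+1)$. Let $\ell(\pi)$ be the number of cycles of a permutation $\pi$. A factorization $\pi_1\cdots\pi_k=\sigma$ in $S_n$ is *transitive* if its factors generate a transitive group.

Let $\mathbf p=(p_1,\dots,p_k)\in[n]^k$. A *$\mathbf p$-coloring* of a factorization is a choice, for each $t$, of a surjection from the cycles of $\pi_t$ onto $[p_t]$. Let $C_\sigma(\mathbf p)$ be the number of transitive $\mathbf p$-colored factorizations of $\sigma$.

For compositions $\gamma^{(1)},\dots,\gamma^{(k)}$ of $n$, let $c_\sigma(\gamma^{(1)},\dots,\gamma^{(k)})$ count the transitive colored factorizations in which the cycles of $\pi_t$ of color $i$ have total length $\gamma^{(t)}_i$. Let $a_\sigma(\gamma^{(1)},\dots,\gamma^{(k)})$ be the same count without the transitivity requirement.

### 1.1 Previous results

Let $M^n_{\mathbf p}$ be the number of $n$-tuples of proper subsets of $[k]$ in which each $t$ occurs exactly $p_t$ times. For an $n$-cycle $\sigma$, Jackson [J] proved
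$$C_\sigma(\mathbf p)=n!^{\,k-1}M^{n-1}_{\mathbf p-\mathbf 1}.\tag{1}$$
Bernardi and Morales [BM1, Theorem 1.3] proved that, for an $n$-cycle, $c_\sigma$ depends only on the lengths of the compositions. Together with (1), this gives their refined formula [BM1, Corollary 1.4]. They completed a combinatorial proof of (1) in [BM2]; see also Vassilieva [Vas]. A Hecke algebra analogue of (1), again for the long cycle, appears in [B+].

Lewis and Morales [LM] treated the cycle type $(n-1,1)$:
$$C_\sigma(\mathbf p)=n!^{\,k-1}\,\frac{p_1\cdots p_k}{n^k}\,M^n_{\mathbf p}.\tag{2}$$
To our knowledge, $(n)$ and $(n-1,1)$ are the only families of cycle types for which such a formula was known for general $k$.

For other cycle types, the closest results are the following.

- Bousquet-Mélou and Schaeffer [BS] counted transitive factorizations of genus zero.
- For two factors, one of them in a prescribed conjugacy class, there are extensions of the Harer–Zagier formula [HZ]. They cover maps with two vertices (Goulden–Slofstra [GS]) and tree-like maps (Chan [Ch]). Bai and Chen [BC] treat $\sigma$ of type $(n-d,d)$, when the prescribed class has all parts larger than $d$ or is $(n-d,d)$ itself.
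- Fusy and Guitter [FG] related face-colored maps to marked maps in their study of Eulerian and regular bipartite maps of unfixed genus.
- Character sums and the operator formulas of Bychkov, Dunin-Barkowski, Kazarian and Shadrin [BDKS] determine the generating functions in general. They do not express $C_\sigma(\mathbf p)$ as a positive sum.

### 1.2 New results

An *array* is a table with $k$ rows and $n-1$ columns such that:

- each cell is blank or contains a symbol from $[n]$;
- no symbol is repeated within a row;
- no column is entirely blank.

The array has *type* $\mathbf p$ if row $t$ has $p_t-1$ blanks, that is, if row $t$ omits exactly $p_t$ symbols. Choosing the blanks first shows that there are $M^{n-1}_{\mathbf p-\mathbf 1}\prod_t n!/p_t!$ arrays of type $\mathbf p$.

A column *lies in* $W\subseteq[n]$ if all its symbols belong to $W$. Call an array **$\sigma$-sparse** if, for every nonempty union $W$ of cycles of $\sigma$, fewer than $|W|$ columns lie in $W$. This is a version of Postnikov's dragon marriage condition [P].

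**Theorem 1.** *For all $n,k\ge1$, every $\sigma\in S_n$ and every $\mathbf p\in[n]^k$,*
$$C_\sigma(\mathbf p)=\frac{p_1!\cdots p_k!}{n!}\;\#\{\sigma\text{-sparse arrays of type }\mathbf p\}.$$
*Equivalently, whenever arrays of type $\mathbf p$ exist,*
$$C_\sigma(\mathbf p)=n!^{\,k-1}M^{n-1}_{\mathbf p-\mathbf 1}\cdot \mathbb P_\sigma(\mathbf p),$$
*where $\mathbb P_\sigma(\mathbf p)$ is the probability that a uniformly random array of type $\mathbf p$ is $\sigma$-sparse.*

For an $n$-cycle every array is sparse, and we recover (1).

*Example.* Let $\sigma$ be the identity of $S_3$, with $k=3$ and $\mathbf p=(1,1,1)$. Append to each row its missing symbol. The array is sparse exactly when none of the three resulting columns is constant. There are $216-3\cdot24+3\cdot6-6=156$ such arrays, and $156/3!=26$ is indeed the number of transitive pairs in $S_3$.

Section 5 turns Theorem 1 into an explicit positive sum and recovers (2). It also shows that $C_\sigma(\mathbf p)$ can only increase when cycles of $\sigma$ are merged, and it locates the threshold at which (1) becomes asymptotically valid for permutations with several long cycles.

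We deduce Theorem 1 from an identity with one further factor of prescribed cycle type. For $\sigma,\rho\in S_n$ and $\mathbf x=(x_1,\dots,x_k)$, put
$$T_{\sigma,\rho}(\mathbf x)=\sum \prod_{t=1}^k x_t^{\ell(\pi_t)}.$$
The sum is over all $(\pi_1,\dots,\pi_k,w)\in S_n^{k+1}$ such that $\pi_1\cdots\pi_k\,(w\rho w^{-1})=\sigma$ is a transitive factorization into $k+1$ factors.

Let $P_1,\dots,P_m$ be the cycles of $\sigma$ and $Q_1,\dots,Q_l$ the cycles of $\rho$, in any order. Regard them as subsets of two disjoint copies of $[n]$. Write
$$\mu_i=|P_i|,\qquad P_A=\bigcup_{i\in A}P_i,\qquad \mu(A)=|P_A|,$$
and define $\nu_j$, $Q_J$, $\nu(J)$ in the same way for $\rho$.

A *diagram* on $(I,J)$, where $I\subseteq[m]$ and $J\subseteq[l]$, is a $k$-tuple $f=(f_1,\dots,f_k)$ of partial matchings between $P_I$ and $Q_J$. The pair $(I,J)$ is part of the data, and $|f_t|$ denotes the number of edges of $f_t$. For $A\subseteq I$, let $\Gamma(A)$ be the set of $j\in J$ such that some edge of some $f_t$ joins $P_A$ to $Q_j$. The *deficiency* of $A$ is
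$$\delta(A)=\mu(A)-\nu(\Gamma(A)).$$
We call the diagram:

- *Hall* if $\delta(A)\le0$ for all $A\subseteq I$;
- *balanced* if it is Hall and $\mu(I)=\nu(J)$;
- *stable* if it is balanced, $1\in J$, and $\delta(A)<0$ whenever $A\ne I$ and $1\in\Gamma(A)$.

**Theorem 2.** *For all $\sigma,\rho\in S_n$ and all $k\ge1$,*
$$T_{\sigma,\rho}(\mathbf x+\mathbf 1)-T_{\sigma,\rho}(\mathbf x)=\sum_{f}\ \prod_{t=1}^k (x_t)_{n-|f_t|},$$
*where $f$ runs over the stable diagrams on $([m],[l])$.*

This determines $T_{\sigma,\rho}$, since that polynomial vanishes when $x_1=0$. Our last theorem extends the symmetry property.

**Theorem 3.** *Let a longest cycle of $\sigma\in S_n$ have length $n-d$. Then $c_\sigma(\gamma^{(1)},\dots,\gamma^{(k)})$ and $a_\sigma(\gamma^{(1)},\dots,\gamma^{(k)})$ depend on each $\gamma^{(t)}$ only through the multiset of truncated parts $\min(\gamma^{(t)}_i,d+1)$.*

*If $d\ge1$ and $n\ge2d+2$, then $d+1$ cannot be replaced by $d$. The replacement fails for $a_\sigma$ for every such $\sigma$ and every $k\geq1$. It fails for $c_\sigma$ when $\sigma$ has type $(n-d,d)$ and $k\ge2$.*

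The case $d=0$ is the symmetry theorem of [BM1].

Our proofs are not bijective. Also, for general $\sigma$ we do not obtain a positive formula with all $k$ compositions prescribed at once: Theorem 2 prescribes one cycle type, and Theorem 3 limits what the fully refined count can depend on.

### 1.3 Method and credits

We write the generating function as a determinant, expand the underlying operator as a sum over diagrams, and find its triangular factorization combinatorially.

The determinant is a finite form of the standard fermionic description of Hurwitz numbers [O, GH]. The link between normal ordering and partial matchings is classical; see [Var]. Cutting a bipartite graph at a set of maximal deficiency is the idea behind the Dulmage–Mendelsohn decomposition [DM]. Its use to factor a noncommutative generating function is modeled on Reineke's Harder–Narasimhan recursion [R]. The standard facts on characters and symmetric functions that we use are in [S, Chapter 7].

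## 2. A determinant

Fix $\sigma,\rho\in S_n$. We work over the commutative ring
$$\mathcal R=\mathbb Q[u_1,\dots,u_m,v_1,\dots,v_l]/(u_1^2,\dots,u_m^2,v_1^2,\dots,v_l^2),$$
and write $u_I=\prod_{i\in I}u_i$ and $v_J=\prod_{j\in J}v_j$. Let $\sigma_I$ and $\rho_J$ be the restrictions of $\sigma$ to $P_I$ and of $\rho$ to $Q_J$.

Let $F_{I,J}(\mathbf x)$ be the sum of $\prod_t x_t^{\ell(\pi_t)}$ over all permutations $\pi_1,\dots,\pi_k$ of $P_I$ and all bijections $w:Q_J\to P_I$ with
$$\pi_1\cdots\pi_k\,(w\rho_Jw^{-1})=\sigma_I.$$
Thus $F_{\emptyset,\emptyset}=1$, and $F_{I,J}=0$ unless $\mu(I)=\nu(J)$. Let $T_{I,J}$ be the part of this sum coming from transitive factorizations, with $T_{\emptyset,\emptyset}=0$. Then $T_{[m],[l]}=T_{\sigma,\rho}$.

Each orbit of a factorization is a union of cycles of $\sigma$, and its preimage under $w$ is a union of cycles of $\rho$. Decomposing into orbits therefore gives
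$$Z(\mathbf x):=\sum_{I,J}F_{I,J}(\mathbf x)\,u_Iv_J=\exp\Big(\sum_{I,J}T_{I,J}(\mathbf x)\,u_Iv_J\Big).\tag{3}$$

If a central element of $\mathbb Q[S_r]$ acts on the irreducible representation $\lambda$ by the scalar $\omega_\lambda$, then its coefficient at a permutation $\pi$ is
$$\frac1{r!}\sum_{\lambda\vdash r}(\dim\lambda)\,\chi^\lambda(\pi)\,\omega_\lambda.\tag{4}$$
The element $\sum_\pi x^{\ell(\pi)}\pi$ acts by $\prod_{(i,j)\in\lambda}(x+j-i)$, by the hook-content formula. For $\rho'\in S_r$, the element $\sum_w w\rho'w^{-1}$ acts by $r!\,\chi^\lambda(\rho')/\dim\lambda$. Set
$$G(c)=\prod_{t=1}^k(x_t+c),\qquad G_\lambda=\prod_{(i,j)\in\lambda}G(j-i).$$
When $\mu(I)=\nu(J)$, formula (4) gives
$$F_{I,J}(\mathbf x)=\sum_{\lambda\vdash\mu(I)}\chi^\lambda(\sigma_I)\,\chi^\lambda(\rho_J)\,G_\lambda.\tag{5}$$

Until the end of Section 3, let $x_1,\dots,x_k$ be positive integers and put $N=\min_t x_t$. On $\mathcal R[z_1,\dots,z_k]$ consider the operators
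$$S=z_1\cdots z_k,\qquad D=\partial_1\cdots\partial_k,\qquad\text{where }\partial_t=\partial/\partial z_t.$$
Let $V$ be the free $\mathcal R$-module spanned by the monomials
$$e_a=\prod_t z_t^{\,x_t-N+a}\qquad(a\ge0).$$
We have $Se_a=e_{a+1}$, $De_0=0$, and $De_a=G(a-N)e_{a-1}$ for $a\ge1$. Define
$$g=\prod_{i=1}^m(1+u_iD^{\mu_i})\prod_{j=1}^l(1+v_jS^{\nu_j})=\sum_{I,J}u_Iv_J\,D^{\mu(I)}S^{\nu(J)}.$$
Write $ge_b=\sum_a g_{ab}e_a$, and let $\tau_r=\det(g_{ab})_{0\le a,b<r}$.

**Lemma 4.** *We have $\tau_N=Z(\mathbf x)$ and $\tau_{N+1}=Z(\mathbf x+\mathbf 1)$.*

*Proof.* The exterior power $\Lambda^NV$ has the basis
$$|\lambda\rangle=e_{\lambda_1+N-1}\wedge e_{\lambda_2+N-2}\wedge\dots\wedge e_{\lambda_N},$$
indexed by partitions with at most $N$ parts. The minor $\tau_N$ is the coefficient of $|\emptyset\rangle$ in $(\Lambda^Ng)|\emptyset\rangle$.

For an operator $X$ on $V$, let $\widehat X$ be the sum of its actions on the $N$ factors of a wedge product. If $u^2=0$, then $\Lambda^N(1+uX)=1+u\widehat X$. Hence
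$$\Lambda^Ng=\sum_{I,J}u_Iv_J\prod_{i\in I}\widehat{D^{\mu_i}}\prod_{j\in J}\widehat{S^{\nu_j}}.$$

Identify $|\lambda\rangle$ with the alternant $\det(y_j^{\lambda_i+N-i})$. Then $\widehat{S^r}$ is multiplication by $y_1^r+\dots+y_N^r$, so Frobenius's character formula reads
$$\prod_{j\in J}\widehat{S^{\nu_j}}\,|\emptyset\rangle=\sum_{\lambda}\chi^\lambda(\rho_J)\,|\lambda\rangle,\tag{6}$$
where $\lambda$ runs over the partitions of $\nu(J)$ with at most $N$ parts.

Let $\Theta e_a=\theta_ae_a$, where $\theta_a=\prod_{b=1}^aG(b-N)>0$. Then $D=\Theta^{-1}S^{\mathsf T}\Theta$ on $V$, where $S^{\mathsf T}$ is the transpose of $S$. The ratio of the eigenvalues of $\Lambda^N\Theta$ on $|\lambda\rangle$ and on $|\emptyset\rangle$ is
$$\prod_{i=1}^N\theta_{\lambda_i+N-i}/\theta_{N-i}=G_\lambda.$$
By the transpose of (6), applied to $\sigma_I$, the coefficient of $|\emptyset\rangle$ in $\prod_{i\in I}\widehat{D^{\mu_i}}|\lambda\rangle$ is therefore $\chi^\lambda(\sigma_I)G_\lambda$ if $|\lambda|=\mu(I)$, and zero otherwise.

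So the coefficient of $u_Iv_J$ in $\tau_N$ vanishes unless $\mu(I)=\nu(J)$, and in that case it is the sum (5) restricted to partitions with at most $N$ parts. The omitted terms are zero, since they contain the factor $G(-N)=0$. Thus $\tau_N=Z(\mathbf x)$.

Replacing $\mathbf x$ by $\mathbf x+\mathbf 1$ replaces $N$ by $N+1$ and changes neither the $e_a$ nor $g$. This gives the second identity. ∎

## 3. Proof of Theorem 2

### 3.1 Diagrams as operators

To a diagram $f$ on $(I,J)$ attach the operator
$$[f]=u_Iv_J\prod_{t=1}^k z_t^{\,\nu(J)-|f_t|}\,\partial_t^{\,\mu(I)-|f_t|}.$$
It has one factor $z_t$ for each point of $Q_J$ unmatched in $f_t$, and one factor $\partial_t$ for each such point of $P_I$. It acts on $V$ by
$$[f]\,e_b=u_Iv_J\prod_t(x_t-N+b)_{\mu(I)-|f_t|}\;e_{b+\nu(J)-\mu(I)}.\tag{7}$$
If the index on the right is negative, the coefficient is zero. Indeed, for $t$ with $x_t=N$ we then have $\mu(I)-|f_t|\ge\mu(I)-\nu(J)>b$.

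Leibniz's rule gives
$$\partial^az^b=\sum_r\binom ar\binom br r!\;z^{b-r}\partial^{a-r},$$
and the coefficient counts the matchings with $r$ edges between an $a$-set and a $b$-set. Applying this in each variable yields
$$g=\sum_f[f],\tag{8}$$
where $f$ runs over all diagrams on all pairs $(I,J)$.

The same rule computes products. Let $f'$ and $f''$ be diagrams on $(I',J')$ and $(I'',J'')$. If $I'\cap I''$ or $J'\cap J''$ is nonempty, put $f'*f''=\emptyset$. Otherwise let $f'*f''$ be the set of diagrams on $(I'\cup I'',J'\cup J'')$ that restrict to $f'$ and $f''$ and have no edge between $P_{I''}$ and $Q_{J'}$. Then
$$[f'][f'']=\sum_{f\in f'*f''}[f].\tag{9}$$
To see this, move the factors $\partial_t$ of $[f']$ past the factors $z_t$ of $[f'']$. This adds an arbitrary partial matching between the unmatched points of $P_{I'}$ and those of $Q_{J''}$.

### 3.2 Cuts

Let $f$ be a diagram on $(I,J)$ and let $K\subseteq I$. The *cut of $f$ at $K$* is the pair $(f',f'')$, where $f''$ is the restriction of $f$ to $(K,\Gamma(K))$ and $f'$ is its restriction to $(I\setminus K,J\setminus\Gamma(K))$.

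For every cut we have $f\in f'*f''$. Conversely, suppose that $f\in f'*f''$ and that $\Gamma(I'')=J''$ in $f''$. Then $(f',f'')$ is the cut of $f$ at $I''$.

The deficiency functions of the two pieces are
$$\delta_{f''}(A)=\delta(A)\quad(A\subseteq K),\qquad \delta_{f'}(A)=\delta(K\cup A)-\delta(K)\quad(A\subseteq I\setminus K),\tag{10}$$
where $\delta$ refers to $f$. Since $\Gamma(A\cup K)=\Gamma(A)\cup\Gamma(K)$, we also have, for all $A,K\subseteq I$,
$$\delta(A\cup K)+\delta(A\cap K)-\delta(A)-\delta(K)=\nu\big((\Gamma(A)\cap\Gamma(K))\setminus\Gamma(A\cap K)\big)\ge0.\tag{11}$$

### 3.3 The triangular factorization

Call a diagram on $(I,J)$ *deficient* if $\Gamma(I)=J$ and $\delta(A)<\delta(I)$ for all $A\subsetneq I$. The diagram on $(\emptyset,\emptyset)$ is both Hall and deficient. Put
$$H=\sum_{f\text{ Hall}}[f],\qquad U=\sum_{f\text{ deficient}}[f].$$

**Lemma 5.** $g=HU$.

*Proof.* By (8), (9) and Section 3.2, it suffices to show that each diagram $f$ has exactly one cut with $f'$ Hall and $f''$ deficient. By (10), the cut at $K$ has this property exactly when
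$$\delta(A)<\delta(K)\ \text{ for all }A\subsetneq K,\qquad \delta(A)\le\delta(K)\ \text{ for all }A\supseteq K.\tag{12}$$

By (11), the sets that maximize $\delta$ are closed under intersection. So there is a least maximizer, and it satisfies (12).

Conversely, let $K$ satisfy (12). For every $A\subseteq I$, (11) gives
$$\delta(A)\le\delta(A\cap K)+\delta(A\cup K)-\delta(K)\le\delta(A\cap K)\le\delta(K).$$
The last inequality is strict unless $A\supseteq K$. Hence $K$ is the least maximizer. ∎

A Hall diagram has $\mu(I)\le\nu(J)$, so $H$ is lower triangular by (7). Its diagonal comes from the balanced diagrams.

A deficient diagram with $(I,J)\ne(\emptyset,\emptyset)$ has $I\ne\emptyset$, so $\mu(I)-\nu(J)=\delta(I)>\delta(\emptyset)=0$. Thus $U$ is upper triangular with all diagonal entries equal to $1$.

It follows that each leading principal submatrix of $g$ is the product of the corresponding submatrices of $H$ and $U$. Hence $\tau_r=\prod_{a<r}H_{aa}$. By Lemma 4 and (7),
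$$\frac{Z(\mathbf x+\mathbf 1)}{Z(\mathbf x)}=H_{NN}=\sum_{f\text{ balanced}}\operatorname{wt}(f),\qquad\text{where }\operatorname{wt}(f)=u_Iv_J\prod_t(x_t)_{\mu(I)-|f_t|}.\tag{13}$$

### 3.4 Taking the logarithm

Write the sum in (13) as $B_0+B_1$, where $B_1$ collects the diagrams with $1\in J$. Let $B_{\rm st}$ be the sum of $\operatorname{wt}(f)$ over all stable diagrams.

**Lemma 6.** $B_1=B_0B_{\rm st}$.

*Proof.* Let $f'$ be balanced with $1\notin J'$, let $f''$ be stable, and let $f\in f'*f''$. Being balanced, $f''$ satisfies $\Gamma(I'')=J''$. So $(f',f'')$ is the cut of $f$ at $K=I''$, and $\delta(K)=0$. By (10) and (11), every $A$ satisfies
$$\delta(A)\le\delta(A\cap K)+\delta(A\cup K)\le0.$$
Thus $f$ is balanced, and $1\in J$.

Conversely, let $f$ be balanced with $1\in J$, and put
$$\mathcal K=\{K\subseteq I:\ \delta(K)=0,\ 1\in\Gamma(K)\}.$$
By (10), the cut at $K$ has $f''$ stable and $f'$ balanced with $1\notin J'$ exactly when $K$ is a minimal member of $\mathcal K$.

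The family $\mathcal K$ contains $I$. If $A,K\in\mathcal K$, then the left side of (11) is at most zero, so both sides vanish. This forces $\delta(A\cap K)=0$ and $\Gamma(A\cap K)=\Gamma(A)\cap\Gamma(K)$, and hence $A\cap K\in\mathcal K$. So $\mathcal K$ has exactly one minimal member.

Each balanced $f$ with $1\in J$ therefore occurs exactly once when (9) is summed over the pairs $(f',f'')$ above, and no other diagram occurs. Apply this operator identity to $e_N$, on which each balanced $[f]$ acts by the scalar $\operatorname{wt}(f)$. ∎

Since $B_{\rm st}$ is a multiple of $v_1$, its square is zero. Also, $B_0$ has constant term $1$. Equations (3) and (13) and Lemma 6 now give
$$\sum_{I,J}\big(T_{I,J}(\mathbf x+\mathbf 1)-T_{I,J}(\mathbf x)\big)u_Iv_J=\log\big(B_0(1+B_{\rm st})\big)=\log B_0+B_{\rm st}.$$
The term $\log B_0$ does not involve $v_1$. Comparing coefficients of $u_{[m]}v_{[l]}$ proves Theorem 2 for positive integers $x_t$. Both sides of the theorem are polynomials, so it holds identically. ∎

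## 4. Proof of Theorem 1

Apply Theorem 2 with $\rho$ the identity and $Q_j=\{j\}$. Counting colorings according to the set of colors used gives
$$T_{\sigma,\mathrm{id}}(\mathbf x)=n!\sum_{\mathbf p}C_\sigma(\mathbf p)\prod_t\binom{x_t}{p_t}.\tag{14}$$

Record a diagram on $([m],[n])$ as a $k\times n$ table. Cell $(t,j)$ contains the partner of $j$ in $f_t$, and is blank if $j$ is unmatched. We translate the stability condition.

- For $A=[m]$, it says that no column is blank.
- For $A\ne[m]$, it says that $|\Gamma(A)\setminus\{1\}|\ge\mu(A)$. Put $W=[n]\setminus P_A$. The columns outside $\Gamma(A)$ are those that lie in $W$. So the condition says that at most $n-1-\mu(A)=|W|-1$ of the columns $2,\dots,n$ lie in $W$.

Hence the diagram is stable exactly when columns $2,\dots,n$ form a $\sigma$-sparse array and column $1$ is not blank.

Fix such an array, of type $\mathbf p$, and sum over column $1$. In row $t$, a blank contributes $(x_t)_{p_t}$, and each of the $p_t$ unused symbols contributes $(x_t)_{p_t-1}$. We have $(x)_p+p\,(x)_{p-1}=(x+1)_p$. Excluding the blank column, the total contribution is
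$$\prod_t(x_t+1)_{p_t}-\prod_t(x_t)_{p_t}.$$

By Theorem 2, the polynomial
$$T_{\sigma,\mathrm{id}}(\mathbf x)-\sum_{\mathbf p}\#\{\sigma\text{-sparse arrays of type }\mathbf p\}\prod_t(x_t)_{p_t}$$
is therefore invariant under $\mathbf x\mapsto\mathbf x+\mathbf 1$. It vanishes when $x_1=0$, so it vanishes on $\mathbb Z^k$ and is zero. Comparing with (14) proves Theorem 1. ∎

## 5. Consequences

### 5.1 An explicit positive sum

The *pattern* of a column is the nonzero word $\varphi\in\{0,1,\dots,m\}^k$ with $\varphi_t=0$ if cell $t$ is blank and $\varphi_t=i$ if its symbol lies in $P_i$.

**Corollary 7.** *If $\sigma$ has cycle lengths $\mu_1,\dots,\mu_m$, then*
$$C_\sigma(\mathbf p)=\frac{p_1!\cdots p_k!}{n}\sum_{(r_\varphi)}\frac{\prod_{t=1}^k\prod_{i=1}^m(\mu_i)_{b_{ti}}}{\prod_\varphi r_\varphi!},\qquad\text{where } b_{ti}=\sum_{\varphi:\,\varphi_t=i}r_\varphi.$$
*The sum is over the families of nonnegative integers $r_\varphi$, indexed by patterns, such that*
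$$\sum_\varphi r_\varphi=n-1,\qquad b_{t0}=p_t-1\quad(t\in[k]),\qquad \sum_{\varphi\in(A\cup\{0\})^k}r_\varphi<\mu(A)\quad(\emptyset\ne A\subseteq[m]).$$

*Proof.* Let $r_\varphi$ be the number of columns with pattern $\varphi$. The patterns can be assigned to the columns in $(n-1)!/\prod r_\varphi!$ ways. The symbols can then be filled in $\prod_{t,i}(\mu_i)_{b_{ti}}$ ways. Apply Theorem 1. ∎

The number of summation indices depends only on $k$ and $m$.

### 5.2 Monotonicity

**Corollary 8.** *If the cycle type of $\sigma'$ is obtained from that of $\sigma$ by merging parts, then $C_\sigma(\mathbf p)\le C_{\sigma'}(\mathbf p)$ for every $\mathbf p$. In particular, Jackson's number (1) is the maximum of $C_\sigma(\mathbf p)$ over $\sigma\in S_n$.*

*Proof.* After conjugating, every union of cycles of $\sigma'$ is a union of cycles of $\sigma$. So every $\sigma$-sparse array is $\sigma'$-sparse. ∎

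### 5.3 When Jackson's formula holds asymptotically

Put $E=\sum_t(n-p_t)-(n-1)$. If $\pi_t$ has exactly $p_t$ cycles for each $t$, the Riemann–Hurwitz formula says that a transitive factorization has genus $(E-m+1)/2$.

**Corollary 9.** *Let $\varepsilon>0$. Suppose that $\sigma$ has $m\ge2$ cycles, each of length at least $\varepsilon n$, and that $E\ge1$. Then*
$$1-\mathbb P_\sigma(\mathbf p)\le\frac{2^mk^2\,n}{\varepsilon^2E^2}.$$
*If also $\varepsilon n\le p_1\le(1-\varepsilon)n$, then $\mathbb P_\sigma(\mathbf p)=O_\varepsilon(E/\sqrt n)$.*

Under these hypotheses, with $k$ and $\varepsilon$ fixed, the ratio of $C_\sigma(\mathbf p)$ to Jackson's number tends to $1$ if $E/\sqrt n\to\infty$, and to $0$ if $E/\sqrt n\to0$.

*Proof.* Condition on the positions of the blanks. The rows are then independent uniform injections. Let $s_j\in[k]$ be the number of filled cells in column $j$. Since $\sum_j(s_j-1)=E$, at least $E/k$ columns have $s_j\ge2$.

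Let $W$ be a nonempty proper union of cycles and put $\alpha=|W|/n$, so that $\alpha(1-\alpha)\ge\varepsilon/2$. The number $X$ of columns lying in $W$ has mean
$$\sum_j\alpha^{s_j}\le n\alpha-\alpha(1-\alpha)\frac Ek\le|W|-\frac{\varepsilon E}{2k}.$$
Two filled cells of one row both have symbols in $W$ with probability at most $\alpha^2$. So the indicators summing to $X$ have nonpositive covariances, and $\operatorname{Var}X\le n/4$. Chebyshev's inequality gives
$$\mathbb P(X\ge|W|)\le \frac{k^2n}{\varepsilon^2E^2}.$$
A union bound over $W$ proves the first claim.

For the second claim, fix one such $W$. In a sparse array, at least $|W|$ columns meet $W$ and at least $n-|W|$ columns meet its complement. There are $n-1+E$ filled cells. So the number of cells with a symbol in $W$ is one of the $E$ values $|W|,\dots,|W|+E-1$.

Condition further on rows $2,\dots,k$. Put $r=n-p_1$, and let $\beta_s$ be the binomial law with $s$ trials and success probability $r/n$. Row $1$ has exactly $y$ symbols in $W$ with probability
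$$\frac{\beta_{|W|}(y)\,\beta_{n-|W|}(r-y)}{\beta_n(r)}.$$
By Stirling's formula, each factor in the numerator is $O_\varepsilon(n^{-1/2})$, and the denominator is at least a constant times $n^{-1/2}$. Summing over the $E$ permitted values of $y$ proves the claim. ∎

### 5.4 Two known formulas as special cases

*The Lewis–Morales formula.* Let $\sigma=(1\,2\cdots n{-}1)(n)$. An array is sparse exactly when the symbol $n$ occurs and every column contains a symbol other than $n$.

Let $L\neq\emptyset$ be the set of rows containing $n$, and erase that symbol. A row $t\in L$ now has $p_t$ blanks, so $n$ can be restored to it in $p_t$ ways. The number of sparse arrays is therefore
$$\prod_t\frac{(n-1)!}{(p_t-1)!}\sum_{L\ne\emptyset}M^{n-1}_{\mathbf p-\mathbf 1+\mathbf 1_L}=\prod_t\frac{(n-1)!}{(p_t-1)!}\;M^n_{\mathbf p},$$
where $\mathbf 1_L$ is the indicator vector of $L$. Theorem 1 now gives (2).

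*The Harer–Zagier formula.* For $k=1$, Theorem 2 says that the coefficient of $\binom xp$ in $T_{\sigma,\rho}(x)$ is $(p-1)!$ times the number of stable matchings with $n-p+1$ edges. This applies to bipartite maps with arbitrary vertex degrees of both colors. For Eulerian and regular bipartite maps, compare [FG].

If $\sigma$ is a $2r$-cycle and $\rho$ is a fixed-point-free involution, stability just says that every $Q_j$ meets an edge. The coefficient is then $(2r)!\,2^{p-1}\binom r{p-1}$. Dividing by the order $2^rr!$ of the centralizer of $\rho$ gives the formula of [HZ].

## 6. Proof of Theorem 3

In this section compositions may have zero parts, which stand for unused colors. Both counts are unchanged by permuting parts or deleting zeros.

**All factorizations.** The number of colorings of $\pi$ with color-class sizes $\gamma$ is the permutation character $\sum_\lambda K_{\lambda\gamma}\chi^\lambda(\pi)$. Here the Kostka number $K_{\lambda\gamma}$ is the coefficient of the Schur function $s_\lambda$ in $h_\gamma=\prod_ih_{\gamma_i}$. By (4),
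$$a_\sigma(\gamma^{(1)},\dots,\gamma^{(k)})=\sum_{\lambda\vdash n}\Big(\frac{n!}{\dim\lambda}\Big)^{k-1}\chi^\lambda(\sigma)\prod_tK_{\lambda\gamma^{(t)}}.\tag{15}$$

If $\chi^\lambda(\sigma)\ne0$, the Murnaghan–Nakayama rule shows that $\lambda$ has a border strip of size $n-d$. The rim of $\lambda$ has as many cells as the union of its first row and first column. So at most $d$ cells lie outside that union, and $\lambda_2\le d+1$.

For $a\ge b\ge1$, the Jacobi–Trudi identity gives
$$h_ah_b-h_{a+1}h_{b-1}=s_{(a,b)}.\tag{16}$$
By Pieri's rule, every $s_\lambda$ occurring in a product of $s_{(a,b)}$ with complete symmetric functions has $\lambda_2\ge b$. So if $a\ge b\ge d+2$, replacing two parts $a,b$ of some $\gamma^{(t)}$ by $a+1,b-1$ does not change (15).

Repeat this move, always adding to one fixed largest part, until all other parts are at most $d+1$. Up to order, the resulting composition is determined by $n$ and the multiset of truncated parts. This proves the claim for $a_\sigma$.

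**Transitive factorizations.** We use induction on $d$. For $d=0$ we have $c_\sigma=a_\sigma$.

In general, write $\boldsymbol\gamma=(\gamma^{(1)},\dots,\gamma^{(k)})$. Classify factorizations by the orbit $W$ that contains a chosen longest cycle of $\sigma$. This gives
$$a_\sigma(\boldsymbol\gamma)=c_\sigma(\boldsymbol\gamma)+\sum_{W\ne[n]}\ \sum_{\boldsymbol\beta}c_{\sigma|W}(\boldsymbol\gamma-\boldsymbol\beta)\;a_{\sigma|[n]\setminus W}(\boldsymbol\beta).\tag{17}$$
Here $W$ runs over the proper unions of cycles that contain the chosen one. Each $\beta^{(t)}$ runs over the compositions of $r=n-|W|$ with $\beta^{(t)}\le\gamma^{(t)}$ componentwise. Note that $1\le r\le d$.

Let $\boldsymbol\eta$ have the same truncated parts as $\boldsymbol\gamma$. After reordering, corresponding parts are either equal or both at least $d+1$. All parts of $\boldsymbol\beta$ are at most $r\leq d$, so the range of $\boldsymbol\beta$ in (17) is the same for $\boldsymbol\gamma$ and $\boldsymbol\eta$.

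Corresponding parts of $\boldsymbol\gamma-\boldsymbol\beta$ and $\boldsymbol\eta-\boldsymbol\beta$ are either equal or both at least $d-r+1$. The permutation $\sigma|W$ has $d-r$ points outside a longest cycle. By induction, the double sums in (17) agree for $\boldsymbol\gamma$ and $\boldsymbol\eta$. Hence $c_\sigma(\boldsymbol\gamma)=c_\sigma(\boldsymbol\eta)$.

**Sharpness.** Let $d\ge1$ and $n\ge2d+2$. The compositions $\gamma=(n-d,d)$ and $\eta=(n-d-1,d+1)$ have the same parts after truncation at $d$. By (16), $h_\eta-h_\gamma=s_\eta$.

The value $\chi^\eta(\sigma)$ is thus the number of $\sigma$-invariant $(d+1)$-sets minus the number of $\sigma$-invariant $d$-sets, which is $0-1$. Since $K_{\eta\eta}=1$, (15) gives
$$a_\sigma(\eta,\eta,\dots,\eta)-a_\sigma(\gamma,\eta,\dots,\eta)=-(n!/\dim\eta)^{k-1}\ne0.$$

Now let $\sigma$ have type $(n-d,d)$, let $k=2$, and give the second factor the composition $(n-1,1)$. A colored factorization is then a colored permutation $\pi_1$ together with a point $v$ such that $\pi_1(v)=\sigma(v)$.

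On an $s$-set, consider colored permutations with $q$ nonempty color classes of prescribed sizes. There are $s!$ of them. Of these, $q\,(s-1)!$ fix a given point, and $(s-q)(s-2)!$ send it to a given other point. So the total counts for $\gamma$ and $\eta$ agree.

In a nontransitive factorization, $\pi_1$ preserves both cycles of $\sigma$. Classify these factorizations by the number $j\in\{0,\dots,d\}$ of points of color $2$ in the short cycle. For each $j$, the count depends only on the numbers of colors used on the two cycles. These numbers agree for $\gamma$ and $\eta$ except when $j=d$, where the long cycle carries one color for $\gamma$ and two for $\eta$. Therefore
$$c_\sigma\big(\eta,(n-1,1)\big)-c_\sigma\big(\gamma,(n-1,1)\big)=(n-d)\,(n-d-2)!\;d!\ne0.$$
For $k>2$, append factors with composition $(1,\dots,1)$. Each of them multiplies both counts by $n!$. ∎

## References

- [B+] J. Bastidas, S. Brauner, M. Guay-Paquet, A. H. Morales, G. Park, F. Saliola, *Factorizations in Hecke algebras I: long cycle factorizations and Jucys–Murphy elements*, arXiv:2506.08883.
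- [BC] Z.-W. Bai, R. X. F. Chen, *Genus distribution polynomials for bicellular bicolored maps all with real zeros*, arXiv:2410.07248.
- [BDKS] B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Explicit closed algebraic formulas for Orlov–Scherbin $n$-point functions*, J. Éc. polytech. Math. 9 (2022).
- [BM1] O. Bernardi, A. H. Morales, *Bijections and symmetries for the factorizations of the long cycle*, Adv. Appl. Math. 50 (2013); arXiv:1112.4970.
- [BM2] O. Bernardi, A. H. Morales, *Some probabilistic trees with algebraic roots*, arXiv:1501.01135.
- [BS] M. Bousquet-Mélou, G. Schaeffer, *Enumeration of planar constellations*, Adv. Appl. Math. 24 (2000).
- [Ch] A. C. S. Chan, *Enumeration of tree-like maps with arbitrary number of vertices*, arXiv:1702.02723.
- [DM] A. L. Dulmage, N. S. Mendelsohn, *Coverings of bipartite graphs*, Canad. J. Math. 10 (1958).
- [FG] É. Fusy, E. Guitter, *Maps of unfixed genus and blossoming trees*, arXiv:2003.00885.
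- [GH] M. Guay-Paquet, J. Harnad, *Generating functions for weighted Hurwitz numbers*, J. Math. Phys. 58 (2017).
- [GS] I. P. Goulden, W. Slofstra, *Annular embeddings of permutations for arbitrary genus*, J. Combin. Theory Ser. A 117 (2010).
- [HZ] J. Harer, D. Zagier, *The Euler characteristic of the moduli space of curves*, Invent. Math. 85 (1986).
- [J] D. M. Jackson, *Some combinatorial problems associated with products of conjugacy classes of the symmetric group*, J. Combin. Theory Ser. A 49 (1988).
- [LM] J. B. Lewis, A. H. Morales, *Factorization problems in complex reflection groups*, arXiv:1906.11961.
- [O] A. Okounkov, *Toda equations for Hurwitz numbers*, Math. Res. Lett. 7 (2000).
- [P] A. Postnikov, *Permutohedra, associahedra, and beyond*, Int. Math. Res. Not. (2009).
- [R] M. Reineke, *The Harder–Narasimhan system in quantum groups and cohomology of quiver moduli*, Invent. Math. 152 (2003).
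- [S] R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.
- [Var] A. Varvak, *Rook numbers and the normal ordering problem*, J. Combin. Theory Ser. A 112 (2005).
- [Vas] E. A. Vassilieva, *Long cycle factorizations: bijective computation in the general case*, arXiv:1211.6066.
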